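# Rigorous Bounds in a Physics Model for Origin of Life

Claude

*Autonomous unpublished manuscript*

**Abstract:** The formation of the first single celled organism (SCO) has been modelled as nucleation by quantum tunnelling, with an estimated probability $10^{-n}$, $n\sim9.3\times10^{31}$. We replace this estimate by two theorems. The first holds for any number of electrons and nuclei, any interaction potential and any boundary between non-living and living configurations. It bounds the real-time nucleation probability by a ratio of two equilibrium partition functions, with explicit constants and no semiclassical approximation. Its two temperature thresholds are optimal. The second bounds the probability in the original bubble model from above and below, uniformly as $\hbar\to0$. For the original parameters at 373 K it gives $n\simeq1.13\times10^{19}$. For undriven matter, a free-energy barrier of 8 eV already makes nucleation improbable throughout the visible universe.

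**Keywords:** Nucleation, Quantum Transition-State Theory, Crossover Temperature, Origin of Life

## 1. Introduction

Quantum mechanics allows a system to leave a metastable state without the energy needed to climb out, and one may ask whether this mattered for the origin of life. Frampton [1] treated lifeless matter as a false vacuum and the first SCO as a nucleating bubble. Writing ${\cal P}_{SCO}=10^{-n}$, he found $n\sim9.3\times10^{31}$. He argued that temperature hardly alters this value, that ${\cal P}_{SCO}$ vanishes in the classical limit, and that none of the other $10^{24}$ planets should carry life. Czarnecki and Khanna [2] pointed out that the exponent has the dimension of inverse time and that the hot environment was left out. Frampton has maintained his conclusion [3].

Our aim is to find what can be proved about this probability, environment included. In classical mechanics, Wigner's transition-state theory [4] bounds an escape rate by the equilibrium weight of the dividing surface. The usual quantum versions are approximations. These include the nucleation theories of Lifshitz and Kagan [5] and Affleck [6], which predict Arrhenius behaviour above a crossover temperature, and ring-polymer theory, which is not a strict upper bound [7].

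Strict quantum bounds were given by McLafferty and Pechukas [8] and by Pollak [9], whose work is the closest to ours. They leave a flux operator to be analysed for each potential; see [10] for an assessment. Among recent results, the speed limits of [11] involve the energy spread of the whole system. The bottleneck theorem of [12] concerns local quantum channels and, when stated in terms of probabilities, involves the square root of the equilibrium weight. Reference [13] proves the scaling of false-vacuum lifetimes for pure states on lattices.

We shall prove, as one case of Theorem 1, that the probability of nucleation after time $t$ obeys

$$
{\cal P}(t)\le\left(3+\sqrt{k_BTt/\hbar}\right)^2e^{-\Delta F/k_BT}. \tag{1}
$$

Here $\Delta F$ is the exact equilibrium free-energy cost of tying the system to the dividing surface with a spring of frequency $\pi k_BT/2\hbar$. The Boltzmann factor appears to the first power, and the prefactor is independent of the forces and of the number of particles. We know of no earlier bound with these properties. We shall then show that, in the bubble model, Eq. (1) is attained up to a factor logarithmic in the barrier height.

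## 2. The Calculation

We place all particles, including the solvent and any heat bath, in the Hamiltonian

$$
H=-\sum_i\frac{\hbar^2}{2m_i}\nabla_i^2+V .
$$

The time-independent potential $V$ may depend on spin, and the particles may be fermions or bosons. We assume that $H$ is defined by its closed quadratic form $h$, bounded below, and that ${\rm Tr}\,e^{-\tau H}<\infty$ for all $\tau>0$. Coulomb forces in a box satisfy these assumptions.

The configurations without life form a set $A=\{q\le0\}$. Here $q$ is a bounded Lipschitz function of the positions, symmetric in identical particles, with

$$
\sum_i|\nabla_iq|^2/m_i\le1 . \tag{2}
$$

Any closed symmetric set in a box has this form, with $q$ the signed mass-weighted distance to its boundary.

Let $P$ project onto $A$, and put $Q=1-P$, $\beta=1/k_BT$, $G=e^{-\beta H/2}$ and $U_t=e^{-iHt/\hbar}$. For a frequency $\Omega>0$ define

$$
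Z_A={\rm Tr}\,Pe^{-\beta H},\qquad H_\Omega=H+\tfrac12\Omega^2q^2,\qquad Z_\Omega={\rm Tr}\,e^{-\beta H_\Omega},\qquad\theta=\beta\hbar\Omega .
$$

The spring enters only the bound; the system evolves under $H$.

A thermal system which has been inspected and found lifeless is in the state $W_0/Z_A$, where $W_0=PG^2P$. Rate theory also uses the symmetrised state $W/Z_A$, where $W=GPG$ [14]. The corresponding probabilities of being outside $A$ at time $t$ are

$$
{\cal P}(t)=\frac{{\rm Tr}\,QU_tW_0U_t^\dagger}{Z_A},\qquad{\cal P}_s(t)=\frac{{\rm Tr}\,QU_tWU_t^\dagger}{Z_A}.
$$

We need two standard facts [15]. First, let $D_k(X)$ be the product of the $k$ largest singular values of $X$. It is the largest factor by which $X$ expands $k$-dimensional volumes, so $D_k(XY)\le D_k(X)D_k(Y)$. Second, if $D_k(X)\le\mu_1\cdots\mu_k$ for all $k$, with $\mu_j$ positive and non-increasing, then the Schatten norms satisfy $\|X\|_p^p\le\sum_j\mu_j^p$.

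**Step 1: a weighted propagator.** We combine the exponential weights of heat-kernel theory [16, 17] with the volume-growth argument of dynamical systems [18]. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H_\Omega$ and let $h_\Omega$ be its form. Suppose that $\phi(\tau,q)$ is real and $C^1$ for $0\le\tau\le b$, with

$$
\partial_\tau\phi+\tfrac12\hbar^2(\partial_q\phi)^2+\tfrac12\Omega^2q^2\le0 . \tag{3}
$$

We claim that

$$
D_k\!\left(e^{\phi(b,q)}e^{-bH}e^{-\phi(0,q)}\right)\le e^{-b(\lambda_1+\cdots+\lambda_k)} . \tag{4}
$$

The operators $e^{\pm\phi}$ preserve the form domain. Expanding the gradients and using Eq. (2) gives

$$
{\rm Re}\,h(e^\phi\psi,e^{-\phi}\psi)\ge h(\psi,\psi)-\tfrac12\hbar^2\|(\partial_q\phi)\psi\|^2 .
$$

By Eq. (3), every vector $\psi(\tau)=e^{\phi(\tau,q)}e^{-\tau H}e^{-\phi(0,q)}\psi(0)$ therefore satisfies, for $\tau>0$,

$$
\frac{d}{d\tau}\|\psi\|^2\le-2h_\Omega(\psi,\psi).
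$$

Start $k$ such vectors from an orthonormal set, and put $g_{ij}=\langle\psi_i|\psi_j\rangle$ and $K_{ij}=h_\Omega(\psi_i,\psi_j)$. The matrix $g$ is invertible because $e^{-\tau H}$ is injective. The last inequality holds for all linear combinations, so $g'\le-2K$ and

$$
(\ln\det g)'\le-2\,{\rm Tr}(g^{-1}K)\le-2(\lambda_1+\cdots+\lambda_k).
$$

The final step is the min-max principle, since ${\rm Tr}(g^{-1}K)$ is the trace of $h_\Omega$ over a $k$-dimensional subspace. Integration proves Eq. (4).

**Step 2: the cost of crossing the surface.** This is the central estimate. Let $a,b,c\ge0$ satisfy

$$
p(a+b+c)=\beta,\qquad\hbar\Omega\,(b+\max(a,c))\le\pi/2 .
$$

Then

$$
\left\|e^{-aH}Qe^{-bH}Pe^{-cH}\right\|_p^p\le Z_\Omega . \tag{5}
$$

Since $Z_\Omega$ is continuous in $\Omega$, we may assume that the condition on $\Omega$ is strict. Put $w(\tau)=(\Omega/\hbar)\tan(\hbar\Omega\tau)$, so that $w'=\Omega^2+\hbar^2w^2$. Each of the following functions is $C^1$ and satisfies Eq. (3) with equality:

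$$
\phi_1=-\tfrac12w(\tau)q^2\quad(0\le\tau\le c),\qquad\phi_3=\tfrac12w(a-\tau)q^2\quad(0\le\tau\le a),
$$

$$
\phi_2=\begin{cases}-\tfrac12w(c+\tau)q^2,&q\le0,\\[2pt] \tfrac12w(a+b-\tau)q^2,&q>0,\end{cases}\qquad(0\le\tau\le b).
$$

The condition on $\Omega$ keeps every tangent finite. Let $X_1,X_2,X_3$ be the corresponding operators in Eq. (4). Then

$$
X_1=e^{-w(c)q^2/2}e^{-cH},\qquad X_3=e^{-aH}e^{-w(a)q^2/2},
$$

$$
QX_2P=e^{w(a)q^2/2}\,Qe^{-bH}P\,e^{w(c)q^2/2}.
$$

The weights cancel in the product $X_3QX_2PX_1$, which is therefore the operator in Eq. (5). Its $D_k$ is at most $e^{-(a+b+c)(\lambda_1+\cdots+\lambda_k)}$. The second standard fact now gives Eq. (5).

**Step 3: the flux.** Let $p=1$ or $2$, and suppose $\pi/2\le\theta/p<\pi$. Put $\gamma=\beta/p$ and $W_\gamma=e^{-\gamma H/2}Pe^{-\gamma H/2}$. We claim that

$$
\|[H,W_\gamma]\|_p\le\frac{2\hbar\Omega}{\pi-\theta/p}\,Z_\Omega^{1/p}. \tag{6}
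$$

Choose $b=\pi/(\hbar\Omega)-\gamma$ and $a=(\gamma-b)/2$. Then $0<b\le\gamma$ and $\hbar\Omega(a+b)=\pi/2$. By Eq. (5) and its adjoint, the operator

$$
C=e^{-aH}[e^{-bH},P]e^{-aH}=e^{-aH}\left(Qe^{-bH}P-Pe^{-bH}Q\right)e^{-aH}
$$

has $\|C\|_p\le2Z_\Omega^{1/p}$. In an eigenbasis of $H$, with $\nu=E_m-E_n$,

$$
C_{mn}=-2\sinh(b\nu/2)(W_\gamma)_{mn},\qquad[H,W_\gamma]_{mn}=\nu(W_\gamma)_{mn}.
$$

We now use a device from the theory of operator means [19]. The function $(b\nu/2)/\sinh(b\nu/2)$ is the Fourier transform of the probability density $(\pi/2b)\,{\rm sech}^2(\pi s/b)$. Hence

$$
[H,W_\gamma]=-\frac1b\int_{-\infty}^\infty\frac{\pi}{2b}\,{\rm sech}^2\!\left(\frac{\pi s}{b}\right)e^{-isH}Ce^{isH}\,ds .
$$

An average of unitary conjugates cannot increase the norm, which proves Eq. (6).

**Step 4: real time.** Take $\pi/2\le\theta<\pi$ and put $\Gamma=\Omega/(\pi-\theta)$. Integrating Eq. (6) with $p=1$ gives

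$$
\|U_tWU_t^\dagger-W\|_1\le2\Gamma tZ_\Omega . \tag{7}
$$

The operator on the left is Hermitian and traceless, so its trace against a projector is at most $\Gamma tZ_\Omega$. This passage from a thermal flux operator to a rate bound is the idea of [9]; the new input is Eq. (6).

Equation (5) with $a=c=0$ and $p=2$ gives ${\rm Tr}\,QW=\|QGP\|_2^2\le Z_\Omega$. Thus $\|QU_tGP\|_2^2\le(1+\Gamma t)Z_\Omega$. Since $PG=GP+PGQ-QGP$,

$$
\sqrt{Z_A{\cal P}(t)}=\|QU_tPG\|_2\le\left(\sqrt{1+\Gamma t}+2\right)\sqrt{Z_\Omega}. \tag{8}
$$

An SCO might form and later dissolve, so we also consider $N$ measurements of $P$, after intervals $t_1,\dots,t_N$ with sum $t$. Take $\theta=\pi/2$, so that $\Gamma=1/\beta\hbar$. Equation (5) with $a=0$, $b=c=\beta/2$ gives $\|QW\|_1\le Z_\Omega$. The identity

$$
W_0-W=PGQGP-QWP-WQ
$$

then gives $\|W_0-W\|_1\le3Z_\Omega$.

The maps $S_j(X)=PU_{t_j}XU_{t_j}^\dagger P$ contract the trace norm. By Eq. (7), $\|S_jW_0-W_0\|_1\le(6+2\Gamma t_j)Z_\Omega$. A telescoping sum yields

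$$
\|S_N\cdots S_1W_0-W_0\|_1\le(6N+2t/\beta\hbar)Z_\Omega . \tag{9}
$$

The probability that every measurement finds the system in $A$ is ${\rm Tr}(S_N\cdots S_1W_0)/Z_A$.

Finally, the eigenbasis expansion and $1-\cos z\le z^2/2$ give

$$
Z_A[{\cal P}_s(t)-{\cal P}_s(0)]=\sum_{m,n}e^{-\beta(E_m+E_n)/2}|P_{mn}|^2\left(1-\cos\frac{\nu t}{\hbar}\right)\le\frac{t^2}{2\hbar^2}\|[H,W_{\beta/2}]\|_2^2 , \tag{10}
$$

to which Eq. (6) applies with $p=2$. Equations (8)–(10) prove the following.

**Theorem 1.** *For every $H$ and $q$ as above, every $T>0$ and every $t\ge0$:*

*(a) If $\pi/2\le\theta<\pi$, then*

$$
{\cal P}(t)\le\left(3+\sqrt{\frac{\Omega t}{\pi-\theta}}\right)^2\frac{Z_\Omega}{Z_A}.
$$

*(b) If $\theta=\pi/2$, the probability that at least one of $N$ inspections up to time $t$ finds the system outside $A$ is at most $(6N+2t/\beta\hbar)Z_\Omega/Z_A$.*

*(c) If $\pi\le\theta<2\pi$, then*

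$$
{\cal P}_s(t)-{\cal P}_s(0)\le\frac{8\Omega^2t^2}{(2\pi-\theta)^2}\,\frac{Z_\Omega}{Z_A}.
$$

Equation (1) is part (a) at $\theta=\pi/2$, with $e^{-\beta\Delta F}=Z_\Omega/Z_A$. The Golden–Thompson inequality, ${\rm Tr}\,e^{-X-Y}\le{\rm Tr}\,e^{-X}e^{-Y}$ [15], bounds this ratio by ordinary thermal averages:

$$
\frac{Z_\Omega}{Z_A}\le\frac{\langle e^{-\beta\Omega^2q^2/2}\rangle}{\langle P\rangle}. \tag{11}
$$

The equilibrium distribution of $q$ alone therefore limits the nucleation probability, tunnelling included. At 373 K the width of the Gaussian corresponds to moving one proton by a few tenths of an ångström. If the distribution is flat across this width, the rate coefficient from Eqs. (1) and (11) is four times Wigner's classical expression.

**The thresholds $\pi$ and $2\pi$ are optimal.** Fix $j=1$ or $2$, and $\theta>j\pi$. We show that neither ${\cal P}(t)$ nor ${\cal P}_s(t)-{\cal P}_s(0)$ is bounded by $(1+\Omega t)^jZ_\Omega/Z_A$ times a constant depending only on $\theta$.

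Take one particle of unit mass on a line, with $\Omega=1$. Let $V\ge\max(0,1-x^2/2)$ be smooth and even, grow quadratically, and have exactly two zeros $\pm z$, both non-degenerate. The action $S=\int_{-z}^z\sqrt{2V}\,dx$ can be made arbitrarily close to $\int_{-\sqrt2}^{\sqrt2}\sqrt{2-x^2}\,dx=\pi$. We choose $V$ so that $jS<\theta$.

Let $q$ be $x$ truncated to $[-\sqrt2,\sqrt2]$, and send $\hbar\to0$ with $\beta=\theta/\hbar$. Since $V+q^2/2\ge1$, the Golden–Thompson inequality gives $Z_\Omega=O(\hbar^{-1/2}e^{-\theta/\hbar})$.

For such a double well, the two lowest levels are $O(\hbar)$, their splitting is $e^{-(S+o(1))/\hbar}$, and the sum and difference of their eigenfunctions concentrate in opposite wells [20]. At $t=\pi\hbar/(E_1-E_0)$ these two combinations have been interchanged. The ground-state contribution to $\|QU_tPG\|_2^2$ and the $(0,1)$ term of Eq. (10) therefore stay bounded away from zero. But $(1+t)^jZ_\Omega\to0$, which proves the claim.

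A spring stiff enough to overcome a barrier of frequency $\omega_b$ is available in part (c) precisely when $k_BT>\hbar\omega_b/2\pi$. This is the semiclassical crossover temperature of [6].

## 3. Non-Zero Temperature

We now determine the exponent in the bubble model of [1] at the temperatures of liquid water. A bubble of radius $R$ has energy

$$
{\cal E}=4\pi\sigma R^2-\frac{4\pi}3\epsilon R^3,
$$

with a maximum ${\cal E}_m=16\pi\sigma^3/3\epsilon^2$ at $R_m=2\sigma/\epsilon$. Reference [1] supplies no kinetic energy. As in [5], we use that of the displaced liquid, $2\pi\rho R^3\dot R^2$, where $\rho$ is an effective density. With $x=\frac25\sqrt{4\pi\rho}\,R^{5/2}$, we take

$$
H=-\frac{\hbar^2}2\frac{d^2}{dx^2}+{\cal E},
$$

with Dirichlet conditions at $R=0$ and at any $R_{\max}\ge3R_m$.

Let $x_m=x(R_m)$ and $q=x-x_m$. We start from $W_0/Z_A$ and define ${\cal P}_{SCO}(t)$ as the probability that $R\ge3R_m/2$. The bubble has then passed the whole barrier and ${\cal E}\le0$. Clearly ${\cal P}_{SCO}\le{\cal P}$.

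Let $x_T$ be the value of $x$ at which $4\pi\sigma R^2=k_BT$, and define

$$
\Lambda=\beta{\cal E}_m,\qquad\omega^2=\frac{2{\cal E}_m}{x_m^2}=\frac{25\sigma}{6\rho R_m^3},\qquad N_T=\frac{x_T}{\hbar\sqrt\beta},\qquad\kappa=\beta\hbar\omega .
$$

We assume $\Lambda\ge20$ and $N_T\ge10$. Since $x_T/x_m=(3\Lambda)^{-5/4}$,

$$
\kappa N_T=\sqrt2\,3^{-5/4}\Lambda^{-3/4}\simeq0.358\,\Lambda^{-3/4},\qquad\kappa<0.0038,\qquad8\kappa(3+\ln\Lambda)<\tfrac14 . \tag{12}
$$

**Shape of the barrier.** Put $r=R/R_m$ and $y=x/x_m=r^{5/2}$. Then

$$
1-{\cal E}/{\cal E}_m=(1-r)^2(1+2r)\le(1-r^2)^2\le(1-y)^2,
$$

and $-{\cal E}''=\frac6{25}\omega^2(y^{-6/5}+y^{-4/5})$, with primes denoting $x$-derivatives. Let $x_0=(3/2)^{5/2}x_m$ be the point where ${\cal E}$ returns to zero. We have

$$
\begin{aligned}
{\cal E}_m-{\cal E}&\le\tfrac12\omega^2q^2&&\text{for all }x,\\
0<-{\cal E}''&\le\omega^2&&\text{for }x\ge x_m/2,\\
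{\cal E}_m-{\cal E}&\ge\tfrac18\omega^2q^2&&\text{for }x_m\le x\le x_0.
\end{aligned}\tag{13}
$$

For the last line, $-{\cal E}''$ decreases with $x$, and hence so does $({\cal E}_m-{\cal E})/q^2$. It is enough to check $x_0$, where $q<2x_m$.

**Partition functions.** Take $\theta=\pi/2$. By the Golden–Thompson inequality, the partition function for a potential $V$ is at most $(2\pi\beta\hbar^2)^{-1/2}\int e^{-\beta V}dx$. The first line of Eq. (13) then gives

$$
Z_\Omega\le e^{-\Lambda}(\pi^2/4-\kappa^2)^{-1/2}\le0.64\,e^{-\Lambda}. \tag{14}
$$

On $(0,x_T)$ we have $\beta{\cal E}\le1$. Jensen's inequality, applied to the sine modes of this interval, gives

$$
Z_A\ge e^{-1}\sum_{j\ge1}e^{-\pi^2j^2/2N_T^2}\ge e^{-1}\left(\frac{N_T}{\sqrt{2\pi}}-1\right)\ge\frac{N_T}{10}. \tag{15}
$$

For an upper bound, apply Eq. (4) to $q_+=\max(q,0)$, with $\phi=-\frac12w(\tau)q_+^2$ and $b=\beta/2$. Since $Pe^\phi=P$,

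$$
Z_A=\|PG\|_2^2\le{\rm Tr}\,e^{-\beta(H+\Omega^2q_+^2/2)}.
$$

We bound this trace by the classical integral. For $x\le x_m$ we have $\beta{\cal E}\ge\frac13(x/x_T)^{4/5}$, and the region $x>x_m$ contributes at most the right side of Eq. (14). Since $\int_0^\infty e^{-z^{4/5}/3}dz<4.5$,

$$
Z_A\le1.8N_T+1\le2N_T . \tag{16}
$$

**Upper bound.** For $\omega t\ge1$, Theorem 1(a) and Eq. (14) give

$$
Z_A{\cal P}_{SCO}(t)\le0.64\,(1+3\sqrt\kappa)^2\,\frac{\omega t}\kappa e^{-\Lambda}\le\frac{\omega t}\kappa e^{-\Lambda}. \tag{17}
$$

**Lower bound.** We construct WKB packets which pass over the barrier, and bound their errors. For $1\le\beta\delta\le2$ put

$$
E={\cal E}_m+\delta,\qquad v(x)=\sqrt{2(E-{\cal E})},\qquad s_\delta(x)=\int_{x_m}^x\frac{dx'}{v(x')}.
$$

Let $f(s)=\sqrt{8\omega/3}\,\sin^2(\pi\omega s)$ on $[-1/\omega,0]$, and $f=0$ elsewhere. Then $\|f\|=1$, $\|f'\|=2\pi\omega/\sqrt3$ and $\|f''\|=4\pi^2\omega^2/\sqrt3$. Define the normalised packet

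$$
\psi_t=\alpha e^{i\Theta},\qquad\alpha=v^{-1/2}f(s_\delta(x)-t),\qquad\hbar\Theta=\int_{x_m}^xv\,dx'-Et .
$$

We first locate its support. Equation (13) gives $v^2\le2\delta+\omega^2q^2$. At $t=0$ the packet therefore lies in $A$, with $|q|\le x_m\sqrt{2/\Lambda}\,\sinh1<x_m/2$.

Set $t_*=s_{1/\beta}(x_0)+1/\omega$. The third line of Eq. (13) gives

$$
1\le\omega t_*\le1+2\,{\rm arsinh}\sqrt\Lambda\le3+\ln\Lambda,
$$

$$
0\le s_{1/\beta}(x_0)-s_\delta(x_0)\le\int_0^\infty\frac{dq}{\beta\,(2/\beta+\omega^2q^2/4)^{3/2}}=\frac1\omega .
$$

At time $t_*$, every packet thus lies beyond $x_0$, by a travel time of at most $2/\omega$. Along the motion, $(q^2+2\delta/\omega^2)^{1/2}$ grows no faster than $e^{\omega s}$. Hence $q\le e^2(1.76^2+0.1)^{1/2}x_m<13.3\,x_m$. The wall is at $q>14.5\,x_m$ and is not reached.

Direct substitution gives

$$
(i\hbar\partial_t-H)\psi_t=\tfrac12\hbar^2\alpha''e^{i\Theta},\qquad\alpha''=v^{-5/2}\left[f''-2v'f'+\left(\tfrac54v'^2+\tfrac12{\cal E}''\right)f\right].
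$$

The second line of Eq. (13) implies ${\cal E}'^2\le2\omega^2({\cal E}_m-{\cal E})$, so $|v'|\le\omega$ on the support. With $v^2\ge2/\beta$ we obtain

$$
\|\alpha''\|\le\tfrac12\beta\left(\|f''\|+2\omega\|f'\|+\tfrac54\omega^2\right)\le16\beta\omega^2 .
$$

Duhamel's formula and Eq. (12) now give

$$
\|U_{t_*}\psi_0-\psi_{t_*}\|\le8\kappa\omega t_*\le\tfrac14 . \tag{18}
$$

The same substitution gives

$$
\|(H-E)\psi_0\|\le\hbar\|f'\|+\tfrac12\hbar^2\|\alpha''\|\le4\hbar\omega . \tag{19}
$$

Choose $\delta_j=1/\beta+32j\hbar\omega$ for the integers $0\le j\le1/(32\kappa)$, and call the initial packets $\psi^{(j)}$. There are at least $1/(32\kappa)$ of them. Let $\Pi_j$ be the spectral projector of $H$ onto the open interval of half-width $16\hbar\omega$ about ${\cal E}_m+\delta_j$. These projectors are mutually orthogonal, so

$$
e^{-\beta H}\ge e^{-\Lambda-2-16\kappa}\sum_j|\Pi_j\psi^{(j)}\rangle\langle\Pi_j\psi^{(j)}| .
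$$

Equation (19) gives $\|(1-\Pi_j)\psi^{(j)}\|\le\frac14$. If $Q_0$ projects onto $x\ge x_0$, Eq. (18) then gives $\|Q_0U_{t_*}P\Pi_j\psi^{(j)}\|\ge\frac12$. Therefore

$$
Z_A{\cal P}_{SCO}(t_*)={\rm Tr}\left(e^{-\beta H}PU_{t_*}^\dagger Q_0U_{t_*}P\right)\ge\frac{e^{-\Lambda-2-16\kappa}}{128\kappa}\ge\frac{e^{-\Lambda}}{1010\,\kappa}. \tag{20}
$$

We divide Eqs. (17) and (20) by $Z_A$ and use Eqs. (12), (15) and (16). Planck's constant cancels.

**Theorem 2.** *Suppose $\Lambda\ge20$ and $N_T\ge10$. For all $t\ge1/\omega$,*

$$
{\cal P}_{SCO}(t)\le30\,\omega t\,\Lambda^{3/4}e^{-\Lambda}.
$$

*At a time $t_*\le(3+\ln\Lambda)/\omega$, independent of $\hbar$,*

$$
10^{-3}\Lambda^{3/4}e^{-\Lambda}\le{\cal P}_{SCO}(t_*)\le30(3+\ln\Lambda)\Lambda^{3/4}e^{-\Lambda}. \tag{21}
$$

We insert the values of [1], $\sigma=2\times10^{-3}\,{\rm J\,m^{-2}}$, $\epsilon=10^{-3}\,{\rm J\,m^{-3}}$ and $T=373$ K, and take $\rho=10^3\,{\rm kg\,m^{-3}}$. Then ${\cal E}_m\simeq0.134$ J, $\Lambda\simeq2.60\times10^{19}$ and $N_T\simeq133$, and $t_*$ is less than two days. The result is

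$$
{\cal P}_{SCO}=10^{-n},\qquad n\simeq1.13\times10^{19}. \tag{22}
$$

For exactly specified inputs, Eq. (21) confines this $n$ to an interval of length less than 7.

## 4. Discussion

The exponent in Eq. (22) is smaller than that of [1] by a factor of about $8\times10^{12}$. Temperature controls it, as semiclassical theory [5, 6] predicts. The lower bound in Eq. (21) also survives as $\hbar\to0$, so nucleation in this model does not require quantum mechanics.

Theorem 1 lets us discuss extraterrestrial life without a bubble model, and count repeated attempts, which the criterion $n>24$ of [1] omits. Allow $10^{24}$ planets with $10^{46}$ sites each, more than one site per cubic nanometre of the Earth's oceans. Suppose that each site, with its surroundings, starts in lifeless thermal equilibrium at 373 K. Let it be inspected at most once per interval $\beta\hbar$ for 14 Gy. By Theorem 1(b), the expected number of sites at which life is ever found is less than

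$$
2\times10^{102}\,e^{-\Delta F/k_BT}.
$$

This is below $10^{-6}$ whenever $\Delta F\ge250\,k_BT\simeq8$ eV, whatever the forces and whatever the tunnelling path.

In the bubble model, Eqs. (14) and (15) give $\Delta F\ge{\cal E}_m$. With $\sigma$ as above, the conclusion of [1] therefore holds for every $\epsilon\le3\times10^5\,{\rm J\,m^{-3}}$. It fails at $\epsilon=10^6\,{\rm J\,m^{-3}}$, where Eq. (21) gives ${\cal P}_{SCO}>10^{-14}$ for a single attempt. The verdict thus turns on a parameter which is not known. Indeed, the value of $\epsilon$ used in [1] implies a critical radius of 4 m.

Our theorems assume an undriven system starting from conditioned equilibrium. Sunlight, chemical gradients and wet–dry cycles violate this assumption, so we have not shown that real extraterrestrial life is absent. Under the counting above, if life lies behind a barrier of more than about 8 eV, neither thermal fluctuation nor tunnelling makes it likely to appear on even one planet, and a likely origin must draw on a departure from equilibrium.
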